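\documentclass[a4paper]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ep}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}

\newtheorem{lemma}{Lemma}
\newtheorem*{thm}{Theorem}

\begin{document}

\title{Simultaneous equal sums of three powers\\ by averaging over hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the bound of Browning and Heath-Brown for the
number of non-trivial solutions of
$$
x_0^k+x_1^k+x_2^k=x_3^k+x_4^k+x_5^k \qquad (k=c,d).
$$
A double counting argument deduces it directly from the standard estimate
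for rational points on a curve.
\end{abstract}

\section{Introduction}

This note gives a simple treatment of a classical paucity problem. Fix
positive integers $c<d$, and consider the system
\begin{equation}\label{system}
x_0^c+x_1^c+x_2^c=x_3^c+x_4^c+x_5^c,
\quad
x_0^d+x_1^d+x_2^d=x_3^d+x_4^d+x_5^d
\end{equation}
in positive integers $x_i\leq B$. A solution is called trivial if the
triples $x_0,x_1,x_2$ and $x_3,x_4,x_5$ agree up to order. The trivial
solutions number $6B^3+O(B^2)$, and the problem is to show that the number
$\mathcal{N}_{c,d}(B)$ of remaining solutions is of smaller order once
$d\geq 3$.

For $c=1$, Greaves \cite{greaves} and Skinner and Wooley \cite{s-w} proved
respectively that
$$
\mathcal{N}_{1,d}(B)\ll_{d,\ep} B^{\frac{17}{6}+\ep}
\quad\text{and}\quad
\mathcal{N}_{1,d}(B)\ll_{d,\ep} B^{\frac{8}{3}+\frac{1}{d-1}+\ep}.
$$
Wooley \cite{wooley} obtained the exponent $7/3+\ep$ for $(c,d)=(2,3)$, and
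Tsui and Wooley \cite{t-w} the exponent $36/13+\ep$ for $(c,d)=(2,4)$.
General pairs $(c,d)$ are studied by Br\"udern and Wooley \cite{b-w}. Our
concern is with the following estimate, which Browning and Heath-Brown
\cite{bhb} established for $d\geq 4$.

\begin{thm}
For any positive integers $c,d$ with $d>\max\{2,c\}$, and any $\ep>0$,
$$
\mathcal{N}_{c,d}(B)\ll_{c,d,\ep}
B^{\frac{11}{4}+\ep}+B^{\frac{5}{2}+\frac{5}{3cd}+\ep}.
$$
\end{thm}

When $c=1$ our argument gives $8/3$ in place of $11/4$. Sharper bounds than
that of \cite{bhb} have already been obtained by Salberger \cite{s07}, by
more elaborate methods, so the interest of this note lies in the proof.

In \cite{bhb} the theorem is derived from a general estimate of Salberger
\cite{s08} for the points of a threefold that lie on no plane. That estimate
rests on a projection to $\Proj^4$, on the dimension growth theorem for
threefolds \cite[Theorem 3]{hyp}, and on the proof of
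\cite[Theorem 3.4]{s05}. We use none of these results, and we quote no
counting theorem for surfaces or threefolds. Apart from basic geometry of
numbers, our only arithmetic input is Heath-Brown's bound for a single curve.

We cut the threefold \eqref{system} into curves by two hyperplanes, and count
points on each curve in a reduced basis. This framework, including the
device of sorting the slices according to a basis vector, comes from
Heath-Brown's treatment of surfaces \cite[Theorems 6 and 10]{annal}.
Threefolds are sliced in a similar way in \cite{b-s,s05}, and slicing was
applied to paucity problems in \cite{s-w,wooley}. The usual difficulty is
that some of the curves are reducible, so that one must control the lines,
conics and other components of low degree. We avoid this by letting the
second hyperplane run over \emph{all} hyperplanes of a suitable height through
the given point. By Bertini's theorem many of them give irreducible curves,
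and the others can be discarded. The extra hyperplanes are paid for by the
number of times each point is counted. This step appears to be new in the
present context.

The counting argument occupies \S\ref{proof}. It uses three geometric lemmas,
which are proved in \S\ref{geometry}.

\section{Proof of the theorem}\label{proof}

Varieties are taken over $\C$, implied constants may depend on $c,d,\ep$, and
$B\geq 2$. If $c\geq 2$ we put $n=5$. If $c=1$ we put $n=4$, and use the linear
equation to eliminate $x_5$. In both cases \eqref{system} defines an algebraic
set $X\subset\Proj^n$. We write $|\ba|$ for the Euclidean length of a vector
$\ba$, and $H_\ba$ for the hyperplane $\ba\cdot\x=0$.

Call a non-zero vector $\ba\in\Z^{n+1}$ \emph{good} if some non-zero value
occurs exactly once among $|a_0|,\ldots,|a_n|$, and \emph{bad} otherwise. For
a bad vector these numbers take at most $\lfloor (n+1)/2\rfloor=n-2$ distinct
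non-zero values. Hence
\begin{equation}\label{fewbad}
\#\{\ba\text{ bad}: |\ba|\leq R\}\ll R^{n-2}.
\end{equation}
The geometric facts that we need are as follows.

\begin{lemma}\label{planes}
A positive solution of \eqref{system} that lies on a plane contained in $X$
is trivial.
\end{lemma}

\begin{lemma}\label{sections}
For every non-zero $\ba\in\Z^{n+1}$, the set $X\cap H_\ba$ is a union of
irreducible surfaces of total degree at most $cd$. If $\ba$ is good, it is an
irreducible surface of degree $cd$.
\end{lemma}

Given an irreducible surface $S\subset\Proj^n$ of degree $e$, we say that a
non-zero vector $\bb$ is \emph{admissible} if $S\cap H_\bb$ is an irreducible
curve of degree $e$.

\begin{lemma}\label{bertini}
Suppose that $e\geq 2$. For every point $[\x]\in S$, with at most one
exception, there is a form $G$ of degree $O_{e,n}(1)$ with the following
properties: $G(\bb)$ does not vanish identically on the space $\bb\cdot\x=0$,
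and $\bb$ is admissible whenever $G(\bb)\neq 0$.
\end{lemma}

Next we recall two standard facts about lattices
\cite[Lemma 1, parts (i), (iii), (v)]{annal}. First, a lattice
$\Lambda\subseteq\Z^{n+1}$ of rank $r$ has a \emph{reduced basis}
$\bb_1,\ldots,\bb_r$. This means that
$$
|\bb_1|\leq\cdots\leq|\bb_r|,\qquad |\bb_1|\cdots|\bb_r|\ll\det\Lambda,
$$
and that the coordinates of any $\y=\sum u_i\bb_i\in\Lambda$ satisfy
$u_i\ll|\y|/|\bb_i|$. Secondly, if $\bv\in\Z^{n+1}$ is primitive, then the
lattice $\bv^\perp=\{\y\in\Z^{n+1}:\bv\cdot\y=0\}$ has rank $n$ and
determinant $|\bv|$, and
\begin{equation}\label{lattice}
\#\{\y\in\bv^\perp:|\y|\leq R\}\ll R^n/|\bv| \qquad (R\gg|\bv|).
\end{equation}
Finally, here is the bound for curves, due to Heath-Brown
\cite[Theorem 5]{annal}.

\begin{lemma}\label{curve}
An irreducible curve of degree $e$ in $\Proj^3$, whether or not it is defined
over $\Q$, contains $O_{e,\ep}(R^{2/e+\ep})$ rational points of height at
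most $R$.
\end{lemma}

We may confine attention to primitive solutions, since a bound $O(B^\delta)$
for these, with $\delta>1$, gives the bound
$O(\sum_{m\geq1}(B/m)^\delta)=O(B^\delta)$ for all solutions. For each
primitive non-trivial solution $\x\in\Z^{n+1}$ in our range, fix a reduced
basis $\bb_1,\ldots,\bb_n$ of $\x^\perp$. Let $N(\ba)$ be the number of such
$\x$ for which $\bb_1=\ba$, and put
$$
T=T(\ba)=B/|\ba|^{n-1}.
$$
For any $\x$ counted by $N(\ba)$ we have $|\bb_1|\cdots|\bb_n|\ll B$, and so
\begin{equation}\label{sizes}
|\ba|\ll B^{1/n}\ll T,\qquad |\bb_i|\ll T\quad(1\leq i\leq n).
\end{equation}
Our task is therefore to sum $N(\ba)$ over $0<|\ba|\ll B^{1/n}$. The next
lemma is the main step.

\begin{lemma}\label{main}
Let $0<|\ba|\ll B^{1/n}$ and $0<V\ll T$. Put $\theta=2/(cd)$ if $\ba$ is good,
and $\theta=1$ if $\ba$ is bad. Then
\begin{equation}\label{key}
B^{-\ep}N(\ba)\ll BT\Big(\frac{B}{V}\Big)^{\theta}
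+\sum_{\substack{\bv\in\ba^\perp\ \mathrm{primitive}\\ |\bv|\leq V}}
\Big(\frac{B}{|\bv|}\Big)^{1+\theta}.
\end{equation}
\end{lemma}

By Lemmas \ref{planes} and \ref{sections}, the points counted by $N(\ba)$ lie
on $O(1)$ irreducible surfaces $S\subset H_\ba$, each of some degree $e$ with
$2/\theta\leq e\leq cd$. Fix one such surface. Let $M$ be the number of our
points that lie on it, leaving out the possible exception in Lemma
\ref{bertini}. As the right side of \eqref{key} is $\gg1$, it is enough to
bound $M$. We do this by counting in two ways the pairs $(\x,\bb)$, where $\x$
is one of these $M$ points and $\bb\in\x^\perp$ is admissible, with
$|\bb|\leq nKT$. Here $K$ is a sufficiently large constant.

First fix $\x$, and consider the vectors
$$
\bb=k_1\bb_1+\cdots+k_n\bb_n,\qquad k_i\in\Z,\quad 1\leq k_i\leq KT/|\bb_i|.
$$
With $G$ as in Lemma \ref{bertini}, the expression $G(\bb)$ is a non-zero
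polynomial of bounded degree in $k_1,\ldots,k_n$. By \eqref{sizes}, each $k_i$
takes more than $2\deg G$ values when $K$ is large enough. The
Schwartz--Zippel lemma then shows that $G(\bb)\neq0$ for at least half of
these vectors. Thus the number of pairs containing $\x$ is
$$
\gg\prod_{i=1}^n\frac{T}{|\bb_i|}\gg\frac{T^n}{B}.
$$

Now fix an admissible $\bb$. It is not proportional to $\ba$, so the lattice
$\ba^\perp\cap\bb^\perp$ has rank $n-1$. Choose a reduced basis for it, and
let $\bv(\bb)$ be the first basis vector, which is necessarily primitive. In
the coordinates given by this basis, $S\cap H_\bb$ is an irreducible curve of
degree $e$ in $\Proj^{n-2}\subseteq\Proj^3$, and our points have height
$O(B/|\bv(\bb)|)$. By Lemma~\ref{curve}, the vector $\bb$ occurs in
$O(B^\ep(B/|\bv(\bb)|)^\theta)$ pairs. Comparing the two counts, we find that
$$
\frac{MT^n}{B}\ll B^\ep\sum_{\bb}\Big(\frac{B}{|\bv(\bb)|}\Big)^\theta.
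$$
The terms with $|\bv(\bb)|>V$ contribute $O(T^{n+1}(B/V)^\theta)$ to the sum.
On the other hand, if $\bv\in\ba^\perp$ is primitive and $|\bv|\leq V$, then
\eqref{lattice} shows that $\bv(\bb)=\bv$ for only $O(T^n/|\bv|)$ vectors
$\bb$. Multiplying through by $B/T^n$ gives Lemma \ref{main}.

\medskip

It remains to sum \eqref{key} over $\ba$. For the good vectors we take
$V=B^{2/(n(n-1))}$, which is permissible since $V\leq B^{1/n}\ll T$. We have
$$
\sum_{0<|\ba|\ll B^{1/n}}BT=B^2\sum_{0<|\ba|\ll B^{1/n}}|\ba|^{1-n}
\ll B^{2+2/n}.
$$
By \eqref{lattice}, a given $\bv$ occurs in \eqref{key} for $O(B/|\bv|)$
vectors $\ba$. The sums over $\bv$ therefore contribute
$$
\ll\sum_{0<|\bv|\leq V}\Big(\frac{B}{|\bv|}\Big)^{2+\theta}
\ll B^{2+\theta}V^{n-1-\theta}=B^{2+2/n}\Big(\frac{B}{V}\Big)^\theta.
$$
It follows that
\begin{equation}\label{good}
\sum_{\ba\text{ good}}N(\ba)\ll B^{2+2/n+\ep}\Big(\frac{B}{V}\Big)^{\frac{2}{cd}}
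=\begin{cases}
B^{\frac52+\frac{5}{3cd}+\ep}, & n=4,\\
B^{\frac{12}{5}+\frac{9}{5cd}+\ep}, & n=5.
\end{cases}
\end{equation}

For the bad vectors we take $V=T^{1/(n-1)}=B^{1/(n-1)}/|\ba|$. Trivially
$\ba^\perp$ contains $O(R^n)$ non-zero vectors of length at most $R$, and so
both terms on the right of \eqref{key} are $O(B^2V^{n-2})$. Hence
\eqref{fewbad} gives
\begin{equation}\label{bad}
\sum_{\ba\text{ bad}}N(\ba)\ll B^{3-\frac{1}{n-1}+\ep}
\sum_{\substack{\ba\text{ bad}\\ |\ba|\ll B^{1/n}}}|\ba|^{2-n}
\ll B^{3-\frac{1}{n-1}+\ep}\log B.
\end{equation}
The number $3-1/(n-1)$ is $8/3$ for $n=4$, and $11/4$ for $n=5$. In the latter
case $cd\geq6$, so that $12/5+9/(5cd)\leq 27/10<11/4$. The theorem now follows
from \eqref{good} and \eqref{bad}.

\section{Geometry of the linear sections}\label{geometry}

In proving Lemmas \ref{planes} and \ref{sections} we return to all six
variables, setting $a_5=0$ if $c=1$. Then $X$ is given in $\Proj^5$ by
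$F_c=F_d=0$, where
$$
F_k(\x)=\sum_{i=0}^5\sigma_ix_i^k,\qquad
(\sigma_0,\ldots,\sigma_5)=(1,1,1,-1,-1,-1).
$$

We start with Lemma \ref{planes}. For $d\geq4$ it is a consequence of the
classification of planes in \cite[Lemma 1]{bhb}, but there is a short direct
proof. Regard $\C^6$ as an algebra under coordinatewise multiplication, with
identity $\mathbf{1}$. Suppose that the positive solution $\x$ lies on a plane
in $X$. The cone over this plane can be written as $\x W$, where
$W\subset\C^6$ is a subspace of dimension $3$ containing $\mathbf{1}$. Put
$w_i=\sigma_ix_i^d\neq0$, so that $\sum w_iz_i^d$ vanishes on $W$. Polarising,
and setting $d-3$ of the arguments equal to $\mathbf{1}$, we obtain
$$
\sum_{i=0}^5 w_iz_iz_i'z_i''=0\qquad(\z,\z',\z''\in W).
$$
The case $\z''=\mathbf{1}$ shows that $W$ is totally isotropic for the
non-degenerate form $\sum w_iz_iz_i'$. Having dimension $3$, it is its own
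orthogonal complement. The general case then shows that $\z\z'\in W$. Thus $W$
is a subalgebra of $\C^6$, and so consists of the vectors that are constant on
each block of some partition of $\{0,\ldots,5\}$ into three blocks. The $w_i$
sum to zero over each block, so there are no singletons. Every block is
therefore a pair $\{i,j\}$ with $\sigma_ix_i^d=-\sigma_jx_j^d$. By positivity
$\sigma_i=-\sigma_j$ and $x_i=x_j$, which means that $\x$ is trivial.

\medskip

We turn to Lemma \ref{sections}. Let $\Sigma$ be the set of points of
$X\cap H_\ba$ at which $\nabla F_c$, $\nabla F_d$ and $\ba$ are linearly
dependent. At such a point
$$
\alpha x_i^{c-1}+\beta x_i^{d-1}=\gamma\sigma_ia_i\qquad(0\leq i\leq5),
$$
with $\alpha,\beta$ not both zero. If $\alpha\beta=0$, then $(x_i^{k-1})_i$ is
a multiple of $(\sigma_ia_i)_i$ for $k=c$ or $k=d$. This allows only finitely
many projective points if $k\geq2$, and none if $k=1$, since then $a_5=0$. If
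$\alpha\beta\neq0$, we can rescale $\x$ so that
\begin{equation}\label{Z}
f(x_i)=\sigma_ia_it\quad(0\leq i\leq5),\qquad \ba\cdot\x=0,
\end{equation}
for some $t\in\C$, where $f(u)=u^{c-1}+u^{d-1}$. Let $Z\subset\C^7$ be the set
of solutions $(\x,t)$ of \eqref{Z}. Each $t$ allows finitely many $\x$, so $Z$
and $\Sigma$ have dimension at most $1$. Every component of $X\cap H_\ba$ has
dimension at least $2$. It therefore has a point outside $\Sigma$, and so is a
surface. B\'ezout's theorem now gives the first assertion of the lemma.

Suppose next that $\ba$ is good, with $|a_j|$ non-zero and different from all
the other $|a_i|$. We claim that $Z$ is finite. The proof uses the fact that
$f$ has non-zero critical values, and that these all have the same modulus.
Indeed, for $c=1$ the only critical value is $1$. For $c\geq2$ the non-zero
ones are $\frac{d-c}{d-1}\xi^{c-1}$, where $\xi^{d-c}=-\frac{c-1}{d-1}$.

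If the claim fails, $Z$ contains an irreducible curve $\Gamma$. The function
$t$ is non-constant on $\Gamma$, and hence so is $x_i$ whenever $a_i\neq0$.
Differentiating \eqref{Z} with respect to $t$ along $\Gamma$ gives the identity
\begin{equation}\label{poles}
\sum_{i:\,a_i\neq0}\frac{\sigma_ia_i^2}{f'(x_i)}=0.
\end{equation}
Now $t$ is a polynomial in $x_j$, and every $x_i$ is integral over $\C[t]$.
Hence the map $x_j:\Gamma\to\C$ is finite, and so surjective. Choose a point
of $\Gamma$ at which $f'(x_j)=0$ and $f(x_j)\neq0$, whence $t\neq0$. The pole
of the $j$-th term of \eqref{poles} must be cancelled, so at this point
$f'(x_i)=0$ for some $i\neq j$ with $a_i\neq0$. Then $\sigma_ia_it$ and
$\sigma_ja_jt$ are both non-zero critical values of $f$. This forces
$|a_i|=|a_j|$, a contradiction.

Thus $Z$ is finite, and so is $\Sigma$. By Bertini's theorem, a general
hyperplane cuts the scheme $F_c=F_d=\ba\cdot\x=0$ in a non-singular curve of
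degree $cd$. This curve is a complete intersection, so it is connected
\cite[Exercise III.5.5]{hart} and therefore irreducible. It follows that
$X\cap H_\ba$ is irreducible of degree $cd$, and Lemma \ref{sections} is
proved.

\medskip

Lastly we prove Lemma \ref{bertini}. The degree bound comes from a standard
elimination argument, of the kind used in \cite[\S2]{annal}. Let
$\Phi(\bb,\y,\z)$ be the Chow form of $S$. It has degree $e$ in each of its
three arguments, and vanishes exactly when $H_\bb\cap H_\y\cap H_\z$ meets $S$.
For fixed $\bb$, it vanishes identically in $\y,\z$ if $S\subset H_\bb$.
Otherwise its irreducible factors are the Chow forms of the components of
$S\cap H_\bb$. Hence $\bb$ is admissible if and only if
$\Phi(\bb,\cdot,\cdot)$ is irreducible. The forms of degree $2e$ in $2n+2$
variables that are zero or reducible make up a Zariski closed cone, which
depends only on $e$ and $n$. Substituting the coefficients of
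$\Phi(\bb,\cdot,\cdot)$ into the equations of this cone, we see that the
inadmissible vectors are the common zeros of certain forms $G(\bb)$ of degree
$O_{e,n}(1)$.

It is therefore enough to find one admissible $\bb\in\C^{n+1}$ with
$\bb\cdot\x=0$. Unless $S$ is a cone with vertex $[\x]$, the projection of $S$
from $[\x]$ has an image of dimension $2$. Bertini's theorem
\cite[Th\'eor\`eme 6.3]{jou} states that, for a morphism from an integral
complex variety to projective space whose image has dimension at least $2$,
the preimage of a general hyperplane is reduced and irreducible. Applied to
the projection of $S\setminus\{[\x]\}$, it shows that a general hyperplane
through $[\x]$ cuts $S$ in an irreducible curve of degree $e$, as required.
Finally, $S$ has at most one vertex. For if it had two, it would contain the
plane spanned by them and any point of $S$ off the line joining them, contrary
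to the assumption that $e\geq2$. This establishes Lemma \ref{bertini}.

\end{document}
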